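\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prob}[Th]{Problem}

\DeclareMathOperator{\arb}{arb}
\DeclareMathOperator{\allarb}{allarb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\half}{\tfrac12}
\newcommand{\vv}[1]{\underline{#1}}

\begin{document}

\title{Arborescences of tournaments and lattice points in a box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bandekar, Csikv\'ari, Mascuch, T\'ark\'anyi, Telekes and T\'othm\'er\'esz: a tournament with out-degrees $d_1,\dots,d_n$ has at least
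$$\frac1n\left(\prod_{i=1}^n(d_i+1)+\prod_{i=1}^nd_i\right)$$
arborescences, and the tournaments attaining this bound are exactly the locally transitive ones.

The inequality is an instance of the pigeonhole principle. The two products count the integer and the half-integer points of a box, and these points represent different elements of a group whose order is $n$ times the number of arborescences.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a directed graph and let $v$ be one of its vertices. A spanning tree of $D$ all of whose edges point towards $v$ is called an arborescence with root $v$. We write $\arb(D,v)$ for the number of such trees, and put
$$\allarb(D)=\sum_{v}\arb(D,v).$$
For Eulerian $D$ it is well known that all terms of this sum are equal, and $\arb(D)$ stands for their common value. Bandekar, Csikv\'ari, Mascuch, T\'ark\'anyi, Telekes and T\'othm\'er\'esz \cite{BCMTTT} asked how small and how large these numbers can be among the orientations of a given graph. Their main theorem is a sharp lower bound for tournaments. The aim of this paper is to prove it in a simpler way.

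\subsection{Results.} The extremal tournaments are the following.

\begin{Def}
A tournament is \emph{locally transitive} if every out-neighborhood $N^+(v)$ and every in-neighborhood $N^-(v)$ is transitive, that is, contains no directed triangle.
\end{Def}

\begin{Th}[{\cite[Theorem 1.4]{BCMTTT}}]\label{main}
Every tournament $T$ with out-degrees $d_1,\dots,d_n$ satisfies
\begin{equation}\label{eq:main}
\allarb(T)\geq \frac1n\left(\prod_{i=1}^n(d_i+1)+\prod_{i=1}^nd_i\right),
\end{equation}
and the two sides are equal precisely when $T$ is locally transitive.
\end{Th}

For odd $n$, the \emph{swirl tournament} $SW_n$ has vertex set $\Z/n\Z$ and the edges $i\to i+k$ with $1\le k\le \frac{n-1}{2}$. Our argument also identifies it as the only Eulerian minimizer, without the structure theorem of Huang that is quoted in \cite{BCMTTT} for this purpose.

\begin{Cor}[{\cite[Theorem 1.6]{BCMTTT}}]\label{eulerian}
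Every Eulerian tournament $T$ of order $n$ satisfies
$$\arb(T)\geq \frac1{n^2}\left(\left(\frac{n+1}2\right)^n+\left(\frac{n-1}2\right)^n\right),$$
and the two sides are equal precisely when $T\cong SW_n$.
\end{Cor}

Let $L$ be the Laplacian matrix of $T$ and $J$ the all-one matrix. The proof of Theorem~\ref{main} in \cite{BCMTTT} expands $\det(2L+J)$ in terms of the $2^n$ principal minors of the skew-symmetric adjacency matrix. The minors of odd order vanish. Those of even order are squares of Pfaffians, and a computation modulo $2$ shows that they are nonzero. The case of equality is obtained from the determinants of the $4$-vertex tournaments by an induction that uses the spectrum and Newton's inequalities. This induction can be avoided by switching (see \cite{BC} and \cite[Proposition 1.3]{ZY}), but the analysis of the minors is still needed. We know of no other proof. The later papers of Liu and Xu \cite{LX} and of Gilman \cite{Gil} use the result or the argument of \cite{BCMTTT}.

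From \cite{BCMTTT} we keep only the choice of the matrix $L+\half J$. We do not expand its determinant into skew-symmetric minors, and we need no Pfaffians, eigenvalues or induction. The proof of Theorem~\ref{main} quotes two facts: the Matrix-Tree theorem and the formula for the index of a sublattice.

\subsection{A geometric motivation}

The box $[0,d_1]\times\dots\times[0,d_n]$ is made of $\prod d_i$ unit cubes, and it contains $\prod(d_i+1)$ integer points. So the bracket in \eqref{eq:main} counts the points of the body-centered cubic lattice in this box. The columns of $L+\half J$ generate a sublattice of index $n\cdot\allarb(T)$, and a one-line estimate shows that no two points of the box are congruent modulo this sublattice. This is the whole proof of the inequality. For example, when $T$ is a directed triangle, the eight corners and the center of the unit cube represent all $3\cdot 3$ classes.

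Bounding a determinant from below by exhibiting incongruent points is the basic principle of Minkowski's geometry of numbers \cite{Cas}. Reading an arborescence count as the index of a lattice is familiar from the sandpile group \cite{HLMPPW}. There the box of stable configurations meets every class at least once, whereas our box meets every class at most once.

\bigskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sect:prelim} contains the notation and two known lemmas, with proofs. Theorem~\ref{main} and Corollary~\ref{eulerian} are proved in Section~\ref{sect:lower}. The last section describes a connection with tilings and poses a question.

\section{Preliminaries}\label{sect:prelim}

\noindent\textbf{Notation.} From now on $T$ is a tournament on the vertex set $[n]=\{1,\dots,n\}$, and $d_i$ is the out-degree of $i$. A \emph{sink} is a vertex of out-degree $0$; there is at most one. The Laplacian matrix $L$ has $L_{ii}=d_i$, has $L_{ij}=-1$ if $i\to j$, and is $0$ elsewhere, so each of its rows sums to zero. We work with the matrix
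$$B=L+\half J,\qquad\text{that is,}\qquad
B_{ij}=\begin{cases}
d_i+\half & \text{if } i=j,\\
-\half & \text{if } i\to j,\\
\half & \text{if } j\to i.
\end{cases}$$

The determinant of a full-rank lattice in $\R^n$ is the absolute value of the determinant of any of its bases. If $\Lambda\subseteq\Gamma$ are two such lattices, then
\begin{equation}\label{eq:index}
|\Gamma/\Lambda|=\det\Lambda/\det\Gamma,
\end{equation}
see \cite[Chapter I]{Cas}.

\begin{Th}[Tutte's Matrix-Tree theorem \cite{Tut}]\label{tutte}
Deleting row $k$ and column $k$ of $L$ leaves a matrix with determinant $\arb(T,k)$.
\end{Th}

The first lemma is a case of \cite[Lemma 2.8]{BCMTTT}. We prove it by row and column operations.

\begin{Lemma}\label{det}
We have $2\det B=n\cdot\allarb(T)$.
\end{Lemma}

\begin{proof}
Expand $\det(L+\half J)$ by linearity in each row. The terms that take two or more rows from $\half J$ vanish, and so does $\det L$. Hence $2\det B=\sum_k\det L^{(k)}$, where $L^{(k)}$ is $L$ with row $k$ replaced by $(1,\dots,1)$. Add all other columns of $L^{(k)}$ to column $k$. This column now has $n$ in position $k$ and $0$ elsewhere, so $\det L^{(k)}=n\cdot\arb(T,k)$ by Theorem~\ref{tutte}.
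\end{proof}

\emph{Switching} $T$ at a set $W\subseteq[n]$ means reversing all edges between $W$ and $[n]\setminus W$. For the second lemma and its converse, see Babai and Cameron \cite{BC}.

\begin{Lemma}\label{switch}
If $T$ is locally transitive, then switching it at a suitable set gives a transitive tournament.
\end{Lemma}

\begin{proof}
Take any vertex $v$ and switch at $N^-(v)$. Afterwards no edge enters $v$, and the sets $N^+(v)$ and $N^-(v)$ (all neighborhoods refer to $T$) are still transitive. So a directed triangle of the new tournament could be written as $a\to b\to c\to a$, with $a,b$ in one of these sets and $c$ in the other. In $T$ we would then have $a\to b$, $a\to c$ and $c\to b$. If $a,b\in N^+(v)$, then $v\to a\to c\to v$ is a directed triangle in $N^-(b)$. If $a,b\in N^-(v)$, then $v\to c\to b\to v$ is a directed triangle in $N^+(a)$. Both are impossible.
\end{proof}

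\section{Lower bounds}\label{sect:lower}

\subsection{The lower bound for tournaments}

Since $B_{ij}=-B_{ji}$ for $i\neq j$, every $\vv z\in\R^n$ satisfies
\begin{equation}\label{eq:form}
\vv z^TB\vv z=\sum_{i=1}^n\left(d_i+\half\right)z_i^2.
\end{equation}
In particular, $B$ is invertible. The following is the only estimate that we need.

\begin{Lemma}\label{key}
Let $\vv z\in\Z^n$ and $\vv y=B\vv z$. If $|y_i|\le d_i+\half$ for all $i$, then $y_i=(d_i+\half)z_i$ whenever $z_i\neq0$.
\end{Lemma}

\begin{proof}
We have $z_iy_i\le(d_i+\half)|z_i|\le(d_i+\half)z_i^2$ for each $i$. By \eqref{eq:form}, the two ends have the same sum over $i$, so they are equal for each $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{The inequality.} Let
$$\Gamma=\Z^n\cup\left(\Z+\half\right)^n,\qquad \Lambda=B\Z^n,\qquad R=[0,d_1]\times\dots\times[0,d_n].$$
The lattice $\Gamma$ contains $\Z^n$ with index $2$, so $\det\Gamma=\half$. It also contains the columns of $B$, so $\Lambda\subseteq\Gamma$. If two points of $R$ differ by $\vv y=B\vv z\in\Lambda$, then $|y_i|\le d_i$ for all $i$, and Lemma~\ref{key} forces $\vv z=\vv 0$. Thus the points of $R\cap\Gamma$ lie in different classes modulo $\Lambda$. By \eqref{eq:index} and Lemma~\ref{det},
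\begin{equation}\label{eq:count}
\prod_{i=1}^n(d_i+1)+\prod_{i=1}^nd_i=|R\cap\Gamma|\le|\Gamma/\Lambda|=2|\det B|=n\cdot\allarb(T).
\end{equation}

\medskip\noindent
\emph{Equality holds if $T$ is locally transitive.} By Lemma~\ref{switch}, we can choose a set $W$ and number the vertices so that, after switching at $W$, we have $i\to j$ for all $i<j$. Multiply the rows and the columns of $B$ indexed by $W$ by $-1$. The resulting matrix $B'$ has the same determinant and the same diagonal as $B$. Its entries are $-\half$ above the diagonal and $\half$ below it, so both $B'+\half J$ and $B'-\half J$ are triangular. As $J$ has rank one, $\det(B'+tJ)$ is a polynomial of degree at most one in $t$. Therefore
$$n\cdot\allarb(T)=2\det B'=\det\left(B'+\half J\right)+\det\left(B'-\half J\right)=\prod_{i=1}^n(d_i+1)+\prod_{i=1}^nd_i.$$

\medskip\noindent
\emph{The inequality is strict otherwise.} By \eqref{eq:count}, it is enough to find a point of $\Gamma$ whose class misses $R$. Let $C$ be a directed triangle $a\to b\to c\to a$ contained in $N^+(v)$ or in $N^-(v)$. If $T$ has a sink, then $C$ lies in its in-neighborhood, and we choose $v$ to be the sink. Thus $d_i\ge1$ for all $i\neq v$. Define $\vv p\in\Gamma$ by
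$$p_i=\begin{cases}
-\half & \text{if } i\in C,\\
d_v-\half & \text{if } i=v \text{ and } C\subseteq N^-(v),\\
\half & \text{otherwise.}
\end{cases}$$
Then $p_i=-\half$ if $i\in C$ or $i$ is a sink, and $p_i\in[0,d_i]$ for all other $i$.

Suppose that $\vv r=\vv p+B\vv z\in R$ for some $\vv z\in\Z^n$. Then $-d_i\le r_i-p_i\le d_i+\half$ for all $i$, and the upper bound is reached only if $p_i=-\half$. By Lemma~\ref{key}, each $z_i$ is therefore $0$ or $1$, and $z_i=1$ is possible only if $i\in C$, or if $i=v$ and $v$ is a sink.

If $z_a=0$, then
$$0\le r_a=-\half+\half(z_c-z_b-z_v),$$
which gives $z_b=0$ and $z_c=1$. But the same argument, started from $z_b=0$, gives $z_c=0$. Hence $z_a=1$, and by symmetry $z_b=z_c=1$. Now look at the coordinate $v$. If $C\subseteq N^+(v)$, then $r_v=\half-\tfrac32<0$. If $C\subseteq N^-(v)$, then $r_v\ge d_v-\half+\tfrac32>d_v$. In both cases $\vv r\notin R$, a contradiction.
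\end{proof}

\subsection{The minimizing Eulerian tournament}

\begin{proof}[Proof of Corollary~\ref{eulerian}]
Here $d_i=\frac{n-1}2$ for all $i$ and $\allarb(T)=n\cdot\arb(T)$, so the bound is \eqref{eq:main}. Each neighborhood in $SW_n$ consists of $\frac{n-1}2$ consecutive residues and is transitive, so $SW_n$ attains the bound.

It remains to see that, up to isomorphism, there is only one locally transitive Eulerian tournament $T$ of order $n$. By Lemma~\ref{switch}, we may assume that $T$ arises by switching the tournament with edges $i\to j$ $(i<j)$ at some set $W$. If $i$ and $i+1$ were both in $W$ or both outside $W$, then we would have $d_i=d_{i+1}+1$. So $W$ consists either of the odd or of the even elements of $[n]$, and these two choices give the same tournament.
\end{proof}

\section{Concluding remarks and questions}

The proof can also be read as a statement about packings. Suppose that $T$ has no sink. Center an open axis-parallel box at each point $B\vv z$ of $\Lambda$, with side lengths $d_i+1$ if $\sum z_i$ is even and $d_i$ if $\sum z_i$ is odd. By Lemma~\ref{key}, any two centers differ by at least $d_i+\half$ in some coordinate $i$. For two boxes of the same kind this difference is an integer, hence at least $d_i+1$. So the boxes are disjoint. The density of this packing is the right side of \eqref{eq:main} divided by the left side, and thus the boxes tile $\R^n$ exactly when $T$ is locally transitive. The directed triangle gives a tiling of $\R^3$ by cubes of sides $2$ and $1$. Lattice tilings by boxes of two sizes, which generalize the Pythagorean tiling of the plane, were constructed by Kolountzakis \cite{Kol} and F\"uhrer \cite{Fuh}.

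The two products in \eqref{eq:main} have a direct meaning in $T$ as well. The first counts the ways to select at most one outgoing edge at each vertex, and the second the ways to select exactly one. The injection in \eqref{eq:count} reaches the arborescences only through the Matrix-Tree theorem, which suggests the following question.

\begin{Prob}
Is there a simple explicit injection from the disjoint union of these two families of selections into the set of pairs consisting of a vertex and an arborescence of $T$?
\end{Prob}

\end{document}
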